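\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{Absence of Embedded Eigenvalues for\\ the Fr\"ohlich Polaron at Weak Coupling}
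\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional Fr\"ohlich Hamiltonian, without cutoffs, at total momentum $\xi$ and small coupling $g\ne0$. For $\xi$ in any bounded set, we prove that no eigenvalue is embedded in the essential spectrum up to energies of order $g^{-2}$. All phonon thresholds in this range are included. Together with \cite{Mit}, this shows that the ground state is the only bound state at these energies. For arbitrary $\xi$, we exclude embedded eigenvalues in any bounded energy interval, except near the multi-phonon thresholds when $|\xi|$ is at least of order $|g|^{-1}$.
\end{abstract}

\section{Main results}

An electron in a polar crystal, together with the optical phonons, is described at total momentum $\xi\in\R^3$ by the Fr\"ohlich fiber Hamiltonian
\begin{equation}
H_g(\xi)=p^2+N+\Phi(v_g),\qquad p=\xi-\Pf,\qquad v_g(k)=\frac g{|k|},
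\end{equation}
on the bosonic Fock space $\F$ over $L^2(\R^3)$. The operators $N$ and $\Pf$ are the number and the total momentum of the phonons, $\Phi(v)=a^*(v)+a(v)$, and $g\in\R$. One defines $H_g(\xi)$ through its quadratic form on $\mathcal Q=D(|\Pf|)\cap D(N^{1/2})$; see \cite{LY,GW}.

Let $E_g(\xi)=\inf\sigma(H_g(\xi))$ and $E_0=E_g(0)$. For small $g$ one has $|E_0|\le Cg^2$ \cite[Lemma~2.1]{Mit}, and for all $g$ and $\xi$,
\begin{equation}\label{eq:ess}
\sigma_{\mathrm{ess}}(H_g(\xi))=[E_0+1,\infty)
\end{equation}
by \cite[Lemma~1.1]{LMM}. We call $E_0+n$, $n\ge1$, the \emph{$n$-phonon threshold}. An eigenvalue in the half-line \eqref{eq:ess}, endpoint included, is called \emph{embedded}.

Below $E_0+1$, the weak-coupling spectrum is understood. Building on work of Dahlb\ae k \cite{Dahl} and Seiringer \cite{Sei}, Mitrouskas \cite[Corollary~1.2]{Mit} proved that for small $g$ every fiber has at most one eigenvalue there. This leaves open whether the polaron has other bound states, since they could lie in the continuum. The following theorem rules them out up to energies proportional to the inverse of the Fr\"ohlich constant $\alpha\sim g^2$.

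\begin{theorem}\label{thm:main}
For every $\Lambda>0$ there exists $c>0$ such that, for $0<|g|\le c$ and $|\xi|\le\Lambda$, the operator $H_g(\xi)$ has no eigenvalue in $[E_0+1,\,c\,g^{-2}]$.
\end{theorem}

The condition $g\neq0$ is necessary, as the vacuum is an eigenvector of $H_0(\xi)$ with eigenvalue $|\xi|^2$. With the result of \cite{Mit} we obtain all bound states in this energy range.

\begin{corollary}
For every $\Lambda>0$ there exists $c>0$ such that, for $0<|g|\le c$ and $|\xi|\le\Lambda$,
\[
\sigma_{\mathrm{pp}}(H_g(\xi))\cap(-\infty,c\,g^{-2}]=
\begin{cases}\{E_g(\xi)\}&\text{if }E_g(\xi)<E_0+1,\\ \emptyset&\text{otherwise.}\end{cases}
\]
\end{corollary}

Our second theorem concerns all fibers at once.

\begin{theorem}\label{thm:all}
For every $\Lambda>0$ and $0<\gamma\le1/2$ there exists $c>0$ with the following property. If $0<|g|\le c$, $\xi\in\R^3$, and $\cE\in[E_0+1,\Lambda]$ is an eigenvalue of $H_g(\xi)$, then
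\[
|\xi|>c/|g|\qquad\text{and}\qquad|\cE-E_0-n|<\gamma\quad\text{for some integer }n\ge2 .
\]
\end{theorem}

In particular, at weak coupling no fiber has an eigenvalue in $[E_0+1,E_0+2-\gamma]$. We do not expect eigenvalues in the exceptional region of Theorem~\ref{thm:all}, but our proof does not exclude them. Energies above $c\,g^{-2}$, where the interaction is no longer small, also remain open.

Earlier work on the continuum treats regularized interactions. Angelescu, Minlos and Zagrebnov \cite{AMZ} described the weak-coupling spectrum up to a fixed distance below the two-boson threshold. Below that threshold, and for any coupling, M\o ller and Rasmussen \cite{MR} proved that non-threshold eigenvalues are locally finite and that there is no singular continuous spectrum. The closest result is due to Duerinckx and Shirley \cite{DS}. It is stated for the massive Nelson model with a regular, square-integrable form factor, and they note that it carries over to constant dispersion. For fixed supercritical momentum and weak coupling, they prove absolute continuity below the two-boson threshold and above the last threshold preceding the energy of the free particle. They omit neighborhoods of all thresholds, and leave the intermediate energies open. Our theorems concern only eigenvalues, but they cover the thresholds, the intermediate energies and the physical form factor.

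For the model without cutoffs, $E_0+1$ is not an eigenvalue at large $|\xi|$, whatever the coupling \cite{Pol,Sch}. At strong coupling there are many excited states below the continuum \cite{MS}.\medskip

\noindent\textit{Proof outline.} A Gross transformation \cite{Gross} replaces $v_g$ by a form factor that is bounded and square-integrable. Let $n$ be the integer closest to a supposed eigenvalue. As in \cite{Dahl,Sei,Mit}, we remove the sectors with more than $n$ phonons by a Schur complement, which we normal order in the manner of \cite{BFS}.

In the $n$-phonon sector the electron may be at rest, and commutators degenerate. We therefore remove this sector too. Its resolvent is unbounded, but it occurs only between an emission and an absorption. In three dimensions this combination decays like a Coulomb potential in the distance between two phonons. It is thus bounded, and so are its first commutators with dilations and phonon positions, uniformly across the threshold.

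To the remaining sectors we apply two virial identities. The first comes from dilating all phonon momenta about $\xi/(n-1)$, a centering of the kind used in \cite{DS}. It shows that an eigenvector must have substantial weight in the sectors with at most $n-2$ phonons, and it gives a contradiction at once if $n$ is large compared with $|\xi|^2$. The second comes from dilations perpendicular to $\xi$ and confines the electron momentum to the axis through $\xi$. An electron in one of those low sectors, however, would emit a phonon and recoil away from the axis. This shows that their weight is $O(|g|)$. The last step is a form of Fermi's golden rule; see \cite{BFSS} for its use together with positive commutators.

\section{The Schur complement}\label{sec:schur}

Throughout, $g\ne0$ is small. We write $\Pi^m$, $\Pi^{\le m}$, $\Pi^{<m}$ for the spectral projections of $N$, and set $\F_m=\Pi^m\F$, $\F_{\le m}=\Pi^{\le m}\F$, $\varphi_m=\Pi^m\varphi$ and $\jb p=(1+p^2)^{1/2}$. Let
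\[
w(k)=\frac1{1+k^2},\qquad u(k)=g\,w(k)\frac k{|k|},\qquad \norm w_2=\pi .
\]
By Appendix~\ref{app:gross}, $H_g(\xi)$ is unitarily equivalent to the form sum
\begin{equation}\label{eq:gross}
p^2+N+W-3\pi^2g^2,\qquad W=2a^*(u)\cdot p+2p\cdot a(u)+\Phi(u)^2 .
\end{equation}

Fix $\gamma\in(0,1/2]$. Given an energy $\cE$, let $E=\cE+3\pi^2g^2$, and let $n\ge1$ be an integer with
\begin{equation}\label{eq:n}
-\tfrac12\le E-n\le1-\gamma .
\end{equation}
We put
\[
\eps=|g|\sqrt n,\qquad\lambda_m=E-m .
\]
In this section constants depend on $\gamma$, but not on $g$, $\xi$, $E$ or $n$. On $\F_m$ define
\[
Z=\begin{cases}\jb p^{-1},&m\le n,\\(p^2-\lambda_m)^{-1/2},&m>n,\end{cases}
\qquad\quad
t=\begin{cases}(p^2-\lambda_m)\jb p^{-2},&m\le n,\\1,&m>n.\end{cases}
\]
Then $Z$ is an isomorphism from $\F$ onto $\mathcal Q$, and
\[
Z(p^2+N+W-E)Z=t+\widehat W,\qquad \widehat W=ZWZ .
\]
We shall see that $\norm{\widehat W}\le C\eps$. With $\Pi=\Pi^{\le n}$ and $\overline\Pi=1-\Pi$, the Schur complement of $t+\widehat W$ on $\F_{\le n}$ is then
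\begin{equation}\label{eq:O}
\cO=t+\sum_{j\ge0}(-1)^j\,\Pi\widehat W(\overline\Pi\widehat W)^j\Pi .
\end{equation}

\noindent\textit{Two dilations.} For an orthogonal projection $M$ on $\R^3$ and a point $k_*\in\R^3$, consider the flow $k(s)=k_*+e^{sM}(k-k_*)$ and the unitary group
\[
(U_sf)(k)=e^{s\operatorname{tr}M/2}f(k(s)).
\]
Its second quantization is also denoted by $U_s$. We use two choices, each with an associated number $\beta$.
\begin{itemize}
\item The \emph{transverse dilation}: $k_*=0$, and $M$ projects onto a plane perpendicular to $\xi$. We write $p_\perp=Mp$, denote the remaining component by $p_\parallel$, and set $\beta=1$.
\item The \emph{centered dilation}, for $n\ge2$: $M=1$ and $k_*=\xi/(n-1)$. We set $\beta=1+|\xi|$.
\end{itemize}
For a bounded operator $B$, let $B_s=U_sBU_s^{-1}$ and
\[
[B]=\sup_{s\ne0}\frac{\norm{B_s-B}}{|s|},\qquad\tnorm B=\norm B+\beta^{-1}[B].
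\]
This norm is submultiplicative and weakly lower semicontinuous. If $B_s$ has a strong derivative $\delta B$ at $s=0$, then $[B]=\norm{\delta B}$. On $\F_m$ the electron momentum moves according to $p(s)=\xi_m+e^{sM}(p-\xi_m)$ with $\xi_m=\xi-mk_*$. Hence
\begin{equation}\label{eq:deltaF}
\delta F(p)=M(p-\xi_m)\cdot\nabla F(p)\qquad\text{on }\F_m .
\end{equation}
For the transverse dilation $M\xi_m=0$ for all $m$, while for the centered one $\xi_{n-1}=0$. The derivative $\delta u$ of $U_su$ at $s=0$ satisfies
\begin{equation}\label{eq:deltau}
|\delta u(k)|\le C|g|\,w(k)\bigl(1+|k_*|/|k|\bigr),\qquad\norm{\delta u}_2\le C\beta|g| .
\end{equation}

\noindent\textit{Diagrams.} A \emph{diagram} of order $\ell$ from $\F_{m'}$ to $\F_m$ is an operator
\begin{equation}\label{eq:diagram}
X=\int\mathbf u(k,l,q)\;a^*_{k_1}\cdots a^*_{k_r}\,\kappa(k,l,q,p)\,a_{l_1}\cdots a_{l_{r'}}\dd k\dd l\dd q .
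\end{equation}
Here $q=(q_1,\dots,q_j)$, $\ell=r+r'+2j$ and $m-r=m'-r'\ge0$. The function $\mathbf u$ is a product of $\ell$ components of $u$, one evaluated at each $k_i$ and $l_i$, and two at each $q_i$. The kernel $\kappa$ is smooth and bounded.

Let $|\varphi|$ be the Fock vector with components $|\varphi_m(k_1,\dots,k_m)|$. Since $|u|=|g|w$,
\begin{equation}\label{eq:pointwise}
|\langle\psi,X\varphi\rangle|\le\norm\kappa_\infty\,|g|^\ell\pi^{2j}\,\norm{a(w)^r|\psi|}\,\norm{a(w)^{r'}|\varphi|}.
\end{equation}
Therefore
\begin{equation}\label{eq:Xnorm}
\norm X\le\cN(X)\norm\kappa_\infty,\qquad\cN(X):=(\pi|g|)^\ell\,\frac{\sqrt{m!\,m'!}}{(m-r)!}.
\end{equation}
The same bound holds for any form factors of $L^2$-norm at most $\pi|g|$.

One obtains $X_s$ by replacing $u$ with $U_su$ and moving all arguments of $\kappa$ along the flow, $p$ being taken in the sector $m-r$. Write $\delta\kappa$ for the derivative of $\kappa$ along this flow. If it is bounded, then $\delta X$ exists and consists of $\ell+1$ terms, in which one $u$ is replaced by $\delta u$, or $\kappa$ by $\delta\kappa$. Thus
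\begin{equation}\label{eq:Xtnorm}
\tnorm X\le C\cN(X)\bigl((\ell+1)\norm\kappa_\infty+\beta^{-1}\norm{\delta\kappa}_\infty\bigr).
\end{equation}

\begin{lemma}\label{lem:expansion}
There is $\eps_0>0$, depending only on $\gamma$, such that the following holds for $\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] If $\cE$ is an eigenvalue of $H_g(\xi)$, then $\ker\cO\ne\{0\}$. If $\cE\in\sigma_{\mathrm{ess}}(H_g(\xi))$, then $\cO$ is not Fredholm.
\item[(ii)] $\cO-t$ is a sum of diagrams of order $\ell\ge1$ with $|m-m'|\le2$. There are numbers $z_X$ such that, for both dilations and every multi-index $\alpha$,
\begin{equation}\label{eq:kernelbounds}
\norm{\partial^\alpha\kappa}_\infty+\beta^{-1}\norm{\partial^\alpha\delta\kappa}_\infty\le C_\alpha\ell^{|\alpha|+2}z_X ,
\end{equation}
and, summing over the diagrams with given order $\ell$ and initial sector $m'$,
\begin{equation}\label{eq:weights}
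\sum_X\cN(X)z_X\le(C\eps)^\ell .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_m=(1+(m-n)_+)^{-1/2}$. Say that a function $F$ has \emph{size} $z$ if $|F|\le z$ and $|\partial^\alpha F|\le C_\alpha z\jb p^{-|\alpha|}$ for all $\alpha$. By \eqref{eq:n}, on $\F_m$ the function $Z$ has size $C\zeta_m$ and $p_iZ$ has size $C$.

Consider words
\[
F_0(p)\,b_1\,F_1(p)\cdots b_\ell\,F_\ell(p),
\]
where each $b_i$ creates or annihilates a component of $u$, and $F_i$ has size $z_i$ and acts on a specified sector $m_i\ge0$. Give such a word the weight
\begin{equation}\label{eq:wordweight}
(\pi|g|)^\ell\prod_{i=0}^\ell z_i\prod_{i=1}^\ell\max\{m_{i-1},m_i\}^{1/2},
\end{equation}
which bounds its norm. The restriction of $\widehat W$ to a sector is a sum of $18$ words of length one or two. Each has weight at most $(C\eps)^\ell$, because $m\zeta_m^2\le n$ and because in \eqref{eq:gross} the factor $p$ always stands on the side with fewer phonons.

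In particular $\norm{\widehat W}\le C\eps$, so $\overline\Pi(t+\widehat W)\overline\Pi$ is invertible on $\overline\Pi\F$. Hence $t+\widehat W$ and $\cO$ have isomorphic kernels, and one is Fredholm if and only if the other is. Applying $Z^{-1}$ to an eigenvector of \eqref{eq:gross}, or to a singular Weyl sequence, proves (i).

Weights are multiplicative. For a given initial sector, the words of length $\ell$ in \eqref{eq:O} therefore have total weight at most $(C\eps)^\ell$. They change the phonon number by at most two, since the terms with $j\ge1$ involve only the sectors $n-1$ and $n$ at their ends.

We normal order each word by Wick's theorem and the relations
\[
F(p)a_k^*=a_k^*F(p-k),\qquad a_kF(p)=F(p-k)a_k .
\]
Every contraction pattern gives a diagram with kernel
\[
\kappa=\prod_{i=0}^\ell F_i(p-K_i),
\]
where $K_i$ is a sum of $m_i-(m-r)$ of the variables $k,l,q$. Set $z_X=\prod_iz_i$. Wick's theorem for a single oscillator shows that the numbers $\sqrt{m!\,m'!}/(m-r)!$, summed over all patterns, equal the last product in \eqref{eq:wordweight}. Indeed, both expressions are the matrix element of $b_1\cdots b_\ell$ between the oscillator levels $m$ and $m'$. This proves \eqref{eq:weights}.

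Finally, $p-K_i$ moves under the flow like the electron momentum in the sector $m_i$. Since $m_i\le n+\ell$, we have $|M\xi_{m_i}|\le C\beta\ell$. Thus \eqref{eq:kernelbounds} follows from \eqref{eq:deltaF} and the product rule.
\end{proof}

\noindent\textit{Decomposition of $\cO$.} The diagrams of order one add up to the compression to $\F_{\le n}$ of
\[
V=A+A^*,\qquad A=2\jb p^{-1}p\cdot a(u)\jb p^{-1}.
\]
We use the letter $V$ for the compression to any $\F_{\le d}$ with $d\le n$. It satisfies $\tnorm V\le C\eps$.

The diagrams with $m=m'=n$ and $r=r'=0$ add up to a function $\Sigma(p)$ on $\F_n$. It is real, and it is radial because $W$ is a scalar formed from the vectors $u$ and $p$. By Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:Sigma}
\norm{\partial^\alpha\Sigma}_\infty\le C_\alpha\eps^2,\qquad\norm{\delta\Sigma}_\infty\le C\beta\eps^2 .
\end{equation}
Denoting the sum of all other diagrams by $R$, we have
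\begin{equation}\label{eq:decomp}
\cO=\tau+V+R,\qquad\tau=t+\Sigma(p)\Pi^n .
\end{equation}
The diagrams in $R$ have order at least two. Every diagram in $V+R$ satisfies
\begin{equation}\label{eq:legs}
r\ge1\ \text{ if }m=n,\qquad\qquad r'\ge1\ \text{ if }m'=n .
\end{equation}

\section{The virial identities and proof of the main results}\label{sec:virial}

Let $L$ be bounded and $L\varphi=L^*\varphi=0$. Then $\langle U_s\varphi,(L_s-L)\varphi\rangle=0$ for all $s$. If $L=L_1+L_2$ and $\delta L_1$ exists, dividing by $s$ and letting $s\to0$ gives the virial inequality
\begin{equation}\label{eq:virial}
|\langle\varphi,\delta L_1\,\varphi\rangle|\le[L_2]\,\norm\varphi^2 .
\end{equation}

\noindent\textit{The transverse dilation and the golden rule.} The quantity
\[
b(\varphi)=\norm{a(w)|\varphi|}
\]
controls all terms in which a phonon is absorbed from $\varphi$. In the next two lemmas $\delta$ refers to the transverse dilation, and all bounds are uniform in $\xi\in\R^3$.

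\begin{lemma}\label{lem:FGR}
Let $\Lambda,C_1,\gamma>0$, let $1\le d\le n$, and assume $d-\frac12\le E\le\Lambda$. On $\F_{\le d}$ let $\tau=t+\Sigma(p)\Pi^d$, where $\Sigma$ is any real radial function with $\norm\Sigma_{C^2}+\norm{\delta\Sigma}_\infty\le C_1g^2$. Suppose that $\varphi\in\F_{\le d}$ and $\rho\ge\norm{\Pi^{<d}\varphi}$ satisfy
\begin{equation}\label{eq:hyp}
\norm{(\tau+V)\varphi}\le C_1g^2\rho,\qquad\langle\varphi,\delta(\tau+V)\varphi\rangle\le C_1g^2\rho^2 .
\end{equation}
Then, for sufficiently small $|g|$,
\begin{equation}\label{eq:b}
b(\varphi)\le C|g|\rho .
\end{equation}
If moreover $E\ge d+\gamma$, then
\begin{equation}\label{eq:FGR}
\norm{\Pi^{<d}\varphi}^2\le C|g|\rho^2 .
\end{equation}
The constant $C$ and the bound on $|g|$ depend only on $\Lambda$, $C_1$ and $\gamma$.
\end{lemma}

\begin{proof}
Set $\omega(p)=|p_\perp|\jb p^{-2}$, $\cD^2=\norm{\tau\varphi}^2+\norm{\omega\varphi}^2$ and $b=b(\varphi)$. Let $\tau_m(p)$ be the restriction of $\tau$ to $\F_m$.\smallskip

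\noindent\emph{A Hardy-type bound.} Recall that $t=1-(1+\lambda_m)\jb p^{-2}$ with $-\frac12\le\lambda_m\le\Lambda$. There is $p_1=p_1(\Lambda)$ such that $\tau_m\ge\frac12$ for $|p|\ge p_1$. For $|p|\le p_1$, $\tau_m$ is an increasing function of $p^2$ whose derivative is bounded below. Hence $|\tau_m|\ge c|p^2-\mu|$ on this ball for some $\mu\in[0,p_1^2]$, and so
\[
\tau_m^2+\omega^2\ge c\bigl((p_\parallel^2-\mu)^2+p_\perp^2\bigr),\qquad|p|\le p_1 .
\]
Integrating the reciprocal over $p_\perp$ gives at most $C(1+|\log|p_\parallel^2-\mu||)$. This is integrable over $|p_\parallel|\le p_1$, uniformly in $\mu$. It follows that
\[
\sup_{P\in\R^3}\int\frac{w(k)^2\dd k}{\tau_m(P-k)^2+\omega(P-k)^2}\le C .
\]
The Cauchy--Schwarz inequality in the momentum of the annihilated phonon now yields
\begin{equation}\label{eq:hardy}
b\le C\cD .
\end{equation}

\noindent\emph{The virial bound.} By \eqref{eq:deltaF},
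\[
\delta t=2(1+\lambda_m)\omega^2\ge\omega^2,\qquad|\delta\Sigma|\le Cg^2\min\{p_\perp^2,1\}\le Cg^2(\tau_d^2+\omega^2),
\]
where we used that $\Sigma$ is radial. Since $k_*=0$, \eqref{eq:deltau} gives $\norm{A\varphi}+\norm{\delta A\,\varphi}\le C|g|b$, and both vectors lie in $\F_{\le d-1}$. Therefore
\[
\norm{V\varphi}\le C|g|(\rho+b),\qquad|\langle\varphi,\delta V\varphi\rangle|\le C|g|\rho\,b .
\]
Inserting these bounds into \eqref{eq:hyp}, we find
\[
\cD^2\le Cg^2(\rho^2+b^2+\cD^2)+C|g|\rho\,b .
\]
Together with \eqref{eq:hardy} this gives $\cD\le C|g|\rho$, and hence \eqref{eq:b}.\smallskip

\noindent\emph{The golden rule.} Assume $E\ge d+\gamma$ and fix $m<d$, so that $\lambda_{m+1}\ge\gamma$. The set
\[
\cS=\bigl\{p\in\R^3:\ |p^2-\lambda_{m+1}|\le|g|,\ |p_\perp|\ge\sqrt\gamma/2\bigr\}
\]
is bounded and has volume at least $c|g|$. On it, $|\tau_{m+1}|\le C|g|\omega$. Taking the $(m+1)$-phonon component in the first bound of \eqref{eq:hyp}, we get
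\begin{equation}\label{eq:emit}
\norm{\one_\cS(p)A^*\varphi_m}\le C|g|\norm{\omega\varphi}+\norm{A\varphi}+C_1g^2\rho\le Cg^2\rho .
\end{equation}
We normal order the square of the left side. The term that is not contracted is at most $Cg^2b^2$ in absolute value, so
\begin{equation}\label{eq:emit2}
\norm{\one_\cS(p)A^*\varphi_m}^2\ge\langle\varphi_m,I(p)\varphi_m\rangle-Cg^2b^2,\qquad
I(p)=4\int\one_\cS(p-k)\frac{(u(k)\cdot p)^2}{\jb p^2\jb{p-k}^2}\dd k .
\end{equation}
If $|p^2-\lambda_m|\le\frac12$ and $p-k\in\cS$, then $k$ is bounded and
\[
2k\cdot p=k^2+p^2-(p-k)^2\ge k^2+\tfrac14\ge|k| .
\]
Thus $|u(k)\cdot p|\ge c|g|$, and $I(p)\ge c|g|^3$ for such $p$. By \eqref{eq:b}, \eqref{eq:emit} and \eqref{eq:emit2}, the part of $\varphi_m$ with $|p^2-\lambda_m|\le\frac12$ has squared norm at most $C|g|\rho^2$. On the complement $|\tau_m|\ge c$, so the other part has squared norm at most $C\cD^2\le Cg^2\rho^2$. Summing over $m<d$ proves \eqref{eq:FGR}.
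\end{proof}

\begin{lemma}\label{lem:direct}
Assume \eqref{eq:n}, $E\le\Lambda$ and $\cO\varphi=0$. For small $|g|$, the hypotheses of Lemma~\ref{lem:FGR} hold with $d=n$, with $\tau$ from \eqref{eq:decomp}, and with
\[
\rho=\rho(\varphi):=\norm{\Pi^{<n}\varphi}+b(\varphi).
\]
The constant $C_1$ depends only on $\Lambda$ and $\gamma$.
\end{lemma}

\begin{proof}
Here $\eps^2\le(\Lambda+1)g^2$, so \eqref{eq:Sigma} gives the required bounds on $\Sigma$. Since $|\delta u|\le C|g|w$, the estimate \eqref{eq:pointwise} applies to the terms of $\delta X$ as well as to $X$. Using \eqref{eq:legs} and Lemma~\ref{lem:expansion}, we obtain
\begin{equation}\label{eq:R}
|\langle\psi,R\varphi\rangle|+|\langle\psi,\delta R\,\varphi\rangle|\le Cg^2\rho(\psi)\rho(\varphi).
\end{equation}
As $\rho(\psi)\le C\norm\psi$, the first bound in \eqref{eq:hyp} follows from $(\tau+V)\varphi=-R\varphi$. The second follows from \eqref{eq:R} and $\langle\varphi,\delta\cO\,\varphi\rangle=0$, which is \eqref{eq:virial} with $L_2=0$.
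\end{proof}

\noindent\textit{The one-phonon threshold.} The lowest part of the continuum can be treated directly.

\begin{lemma}\label{lem:one}
For sufficiently small $|g|$ and every $\xi$, $H_g(\xi)$ has no eigenvalue $\cE\ge E_0+1$ with $E\le3/2$.
\end{lemma}

\begin{proof}
Suppose there is one. Then $E\ge1-Cg^2$, so we may take $n=1$ and $\gamma=1/2$. Let $0\ne\varphi\in\ker\cO$. Lemmas~\ref{lem:FGR} and~\ref{lem:direct} give $b(\varphi)\le C|g||\varphi_0|$. Hence $\varphi_0\ne0$, and we normalize $\varphi_0=1$. The vacuum component of $\cO\varphi=0$ then shows that $(\xi^2-E)\jb\xi^{-2}=O(g^2)$, so $\frac12\le|\xi|\le2$. The one-phonon component reads
\begin{equation}\label{eq:onephonon}
\tau_1(\xi-k)\varphi_1(k)=-f(k),\qquad f(k)=\frac{2u(k)\cdot\xi}{\jb\xi\jb{\xi-k}}+(R\varphi)_1(k).
\end{equation}
By \eqref{eq:legs} and Lemma~\ref{lem:expansion}, $(R\varphi)_1$ is continuous away from $k=0$ and bounded by $Cg^2$.

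The radial function $\tau_1$ has a zero. Otherwise it would be bounded away from zero, as it tends to one at infinity. The block $\Pi^1R\Pi^1$ has a kernel bounded by $Cw(k)w(l)$ and is compact, so $\cO$ would be Fredholm. This contradicts \eqref{eq:ess} and Lemma~\ref{lem:expansion}(i).

Let $\tau_1(p)=0$ for $|p|=p_0$. Since $\tau_1\ge\frac18$ for $|p|\ge1$, we have $0\le p_0\le1$. At $k_0=\xi+p_0\xi/|\xi|$ the first term of $f$ has modulus at least $c|g|$, so $f(k_0)\neq0$. Thus \eqref{eq:onephonon} implies, for some $c'>0$ and almost every $k$ near $k_0$,
\[
|\varphi_1(k)|\ge c'\bigl||\xi-k|^2-p_0^2\bigr|^{-1}.
\]
The right side is not square-integrable near $k_0$, whether $p_0>0$ or $p_0=0$. This is a contradiction.
\end{proof}

\noindent\textit{The higher thresholds.} From now on we write $\nu=n-1$. The next proposition removes the $n$-phonon sector, however close $\cE$ is to the threshold. Section~\ref{sec:proof} contains its proof.

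\begin{proposition}\label{prop:threshold}
There are universal constants $\eps_1,C>0$ with the following property. Let $n\ge2$, $|E-n|\le\frac12$ and $\eps\le\eps_1$, and suppose that $\ker\cO\ne\{0\}$. Then there are a unit vector $\varphi\in\F_{\le\nu}$ and a bounded operator $S$ on $\F_{\le\nu}$ such that
\[
(t+V+S)\varphi=(t+V+S^*)\varphi=0,
\]
and $\tnorm S\le C\eps^2$ for both dilations.
\end{proposition}

We apply the centered dilation to this vector. On $\F_m$ with $m\le\nu$,
\[
\delta t=2(1-t)\,\frac{p\cdot(p-\xi_m)}{\jb p^2},\qquad\xi_m=\frac{\nu-m}\nu\,\xi,\qquad\lambda_m\ge\nu-m+\tfrac12 .
\]
The definition of $t$ gives
\[
\frac{p^2}{\jb p^2}=\frac{\lambda_m+t}{1+\lambda_m}\ge\frac13-|t|,\qquad
\frac1{\jb p}=\Bigl(\frac{1-t}{1+\lambda_m}\Bigr)^{1/2}\le\frac{1+|t|}{\sqrt{1+\lambda_m}} .
\]
Moreover, $|\xi_m|\le|\xi|\sqrt{\lambda_m/\nu}$, $\xi_\nu=0$, and $|p\cdot(p-\xi_m)|\le\beta\jb p^2$. Consequently,
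\[
\delta t\ge\frac23-\frac{2|\xi|}{\sqrt\nu}\,\Pi^{<\nu}-C\beta|t|\qquad\text{on }\F_{\le\nu}.
\]
For $\varphi$ as in Proposition~\ref{prop:threshold} we have $\norm{t\varphi}\le C\eps$, and $\langle\varphi,\delta t\,\varphi\rangle\le[V+S]\le C\beta\eps$ by \eqref{eq:virial}. We conclude that
\begin{equation}\label{eq:key}
\frac13\le\frac{|\xi|}{\sqrt\nu}\,\norm{\Pi^{<\nu}\varphi}^2+C_2(1+|\xi|)\,\eps
\end{equation}
with a universal constant $C_2$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\cE\in[E_0+1,\Lambda]$ be an eigenvalue. By Lemma~\ref{lem:one}, $E>3/2$.

Choose first $n\ge2$ with $|E-n|\le\frac12$, and take $\varphi$ and $S$ from Proposition~\ref{prop:threshold}. For the transverse dilation, \eqref{eq:virial} gives
\[
\norm{(t+V)\varphi}+|\langle\varphi,\delta(t+V)\varphi\rangle|\le\norm S+[S]\le Cng^2 .
\]
Lemma~\ref{lem:FGR} therefore applies with $d=\nu$, $\Sigma=0$ and $\rho=1$. As $E\ge\nu+\frac12$, it yields $\norm{\Pi^{<\nu}\varphi}^2\le C_\Lambda|g|$. Now \eqref{eq:key} implies $1\le C_\Lambda(1+|\xi|)|g|$, which is the first assertion.

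For the second, suppose that $|\cE-E_0-n|\ge\gamma$ for all integers $n\ge2$. For small $|g|$, the distance from $E$ to $\Z$ is then at least $\gamma/2$. This time take $n=\lfloor E\rfloor$, so that \eqref{eq:n} holds with $\gamma/2$ in place of $\gamma$, and $E\ge n+\gamma/2$. Let $0\neq\varphi\in\ker\cO$. By Lemma~\ref{lem:direct}, \eqref{eq:b} and \eqref{eq:FGR},
\[
\rho(\varphi)\le C|g|^{1/2}\rho(\varphi).
\]
Hence $\rho(\varphi)=0$ for small $|g|$. Since $w>0$, this forces $\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|\xi|\le\Lambda$ and $0<|g|\le c$, and suppose that $\cE\in[E_0+1,c\,g^{-2}]$ is an eigenvalue. By Lemma~\ref{lem:one} there is $n\ge2$ with $|E-n|\le\frac12$. For small $c$ we have $\eps^2=g^2n\le2c$. We choose $c$ such that $\eps\le\min\{\eps_0,\eps_1\}$ and $C_2(1+\Lambda)\eps\le\frac1{12}$. Then \eqref{eq:key} gives $\frac14\le\Lambda/\sqrt\nu$, and hence $\cE\le16\Lambda^2+2$. Theorem~\ref{thm:all}, with this energy bound, requires $|\xi|>c'/|g|$ for some $c'=c'(\Lambda)>0$. After decreasing $c$, this contradicts $|\xi|\le\Lambda$.
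\end{proof}

\section{Proof of Proposition \ref{prop:threshold}}\label{sec:proof}

In this section $\gamma=\frac12$, $n=\nu+1\ge2$, and $\eps$ is small. Constants are universal, and each estimate holds for both dilations. We split
\[
\cO=\begin{pmatrix}t+V+R'&B^*\\B&\tau+K\end{pmatrix}\qquad\text{on }\F_{\le\nu}\oplus\F_n .
\]
The blocks $R'$ and $K$ consist of diagrams of order at least two, and $B$ and $B^*$ of diagrams of order at least one. In particular, $\tnorm{R'}+\tnorm K\le C\eps^2$ and $\tnorm B\le C\eps$.

\subsection{The propagator in the threshold sector}

By \eqref{eq:Sigma} and Whitney's theorem on even functions \cite{Whi}, $\Sigma(p)=\widetilde\Sigma(p^2)$ for $|p|\le3$, where $\widetilde\Sigma$ has norm at most $C\eps^2$ in $C^5([0,9])$. Extend it to $[-\frac34,9]$ with a bound of the same form. On this interval the function
\[
x\mapsto\frac{x-\lambda_n}{1+x}+\widetilde\Sigma(x)
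\]
has a derivative bounded below by a positive constant, and a single zero $\mu\in(-\frac34,\frac34)$. Hence, on $\F_n$,
\[
\tau(p)=\frac{p^2-\mu}{\theta(p)}\qquad\text{for }|p|\le3,
\]
with $\theta$ real and bounded in $C^4$. Also $\tau\ge\frac18$ for $|p|\ge1$.

Fix a real $\chi\in C_c^\infty(\R^3)$ that equals one for $|p|\le1$ and vanishes for $|p|\ge2$. For $0<|\eta|\le\frac14$ define
\begin{equation}\label{eq:G}
G_\eta=\chi\,\frac{\theta}{p^2-\mu-i\eta}\,\chi+G^{\mathrm{reg}},\qquad G^{\mathrm{reg}}=\frac{1-\chi^2}\tau .
\end{equation}
Then $G_\eta^*=G_{-\eta}$, and $\tnorm{G^{\mathrm{reg}}}\le C$ by \eqref{eq:deltaF} and \eqref{eq:Sigma}. By dominated convergence,
\begin{equation}\label{eq:Gtau}
G_\eta\tau-1=\frac{i\eta\,\chi^2}{p^2-\mu-i\eta}\longrightarrow0\qquad\text{strongly as }\eta\to0 .
\end{equation}

\subsection{Emission followed by absorption}

\begin{lemma}\label{lem:Gamma}
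Let $e\in C^4(\R^3)$ be supported in $\{|q|\le2\}$. Let $z\notin\R$ with $|z|\le1$, and put $G(q)=e(q)/(q^2-z)$. Then the operator
\[
\Gamma=a(u_i)\,G(p)\,a^*(u_j)\qquad\text{on }\F_\nu
\]
satisfies $\tnorm\Gamma\le C\eps^2\norm e_{C^4}$, uniformly in $z$.
\end{lemma}

\begin{proof}
Assume $\norm e_{C^4}=1$. Since $z\notin\R$, the derivative $\delta\Gamma$ exists. With $h=u_iu_j$, normal ordering gives
\[
\Gamma=D(p)+Y,\qquad D=G*h,\qquad Y=\iint u_j(k)\,a_k^*\,G(p-k-l)\,a_l\,u_i(l)\dd k\dd l .
\]

\noindent\emph{The contracted term.} Since $M\xi_\nu=0$, we have $\delta D=Mp\cdot\nabla D$. This is the reason for our choice of $k_*$. Both $h$ and $h_1(k)=Mk\cdot\nabla h(k)$ have derivatives of order $|\alpha|\le2$ bounded by $Cg^2|k|^{-|\alpha|}$. The function $\mathcal L(q)=\log(q^2-z)$ is bounded in $L^4(\{|q|\le2\})$, uniformly in $z$, and
\[
\frac1{q^2-z}=\frac{q\cdot\nabla\mathcal L(q)}{2q^2},\qquad\frac{Mq}{q^2-z}=\frac12M\nabla\mathcal L(q).
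\]
Writing $p=(p-q)+q$, we have
\[
\delta D(p)=(G*h_1)(p)+\int e(q)\,\frac{Mq}{q^2-z}\cdot(\nabla h)(p-q)\dd q .
\]
One integration by parts in each of these two terms, and in $G*h$, gives
\[
|D(p)|+|\delta D(p)|\le Cg^2\int_{|q|\le2}|\mathcal L(q)|\bigl(|q|^{-2}+|p-q|^{-2}\bigr)\dd q\le Cg^2 .
\]
In the last step we used H\"older's inequality and $|q|^{-2}\in L^{4/3}_{\mathrm{loc}}(\R^3)$.\smallskip

\noindent\emph{The exchange term.} The inverse Fourier transform $\check G$ is the convolution of $\check e$ with a function bounded by $C/|x|$. As $|\check e|+|\nabla\check e|\le C\jb x^{-4}$, it follows that
\begin{equation}\label{eq:coulomb}
|\check G(x)|+|\nabla\check G(x)|\le C\jb x^{-1}.
\end{equation}
For a function $F$ and $P\in\R^3$, let $T_F$ be the operator on $L^2(\R^3)$ with kernel $F(P-k-l)$. Plancherel's theorem and Hardy's inequality give, uniformly in $P$,
\[
\norm{T_F}\le C\norm{\check F}_\infty,\qquad\norm{|k|^{-1}T_F}+\norm{T_F|k|^{-1}}\le C\norm{x\check F}_\infty .
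\]
On $\F_\nu$, the operator $Y$ is a sum of $\nu$ terms. Each acts as $u_jT_Gu_i$ on one phonon, with $P$ equal to $\xi$ minus the momenta of the others. Hence $\norm Y\le C\nu g^2$.

In the same way, $\delta Y$ is a sum of $\nu$ terms of the form
\[
(\delta u_j)\,T_G\,u_i+u_j\,T_G\,(\delta u_i)+u_j\,T_{\delta G}\,u_i,\qquad\delta G(q)=M(q-\xi_n)\cdot\nabla G(q).
\]
By \eqref{eq:deltau}, $|\delta u|\le C\beta|g|(1+|k|^{-1})$. The first two operators therefore have norm at most $C\beta g^2$, by \eqref{eq:coulomb}. The inverse Fourier transform of $\delta G$ is bounded by
\[
C\bigl(|\check G|+|x||\nabla\check G|+|M\xi_n||x||\check G|\bigr)\le C\beta,
\]
so the same is true of the third. Thus $\norm{\delta Y}\le C\beta\nu g^2$.
\end{proof}

\subsection{Multiple scattering}

\begin{lemma}\label{lem:chain}
For $J\in\{B^*,K\}$, $J'\in\{B,K\}$ and $j\ge1$, uniformly in $\eta$,
\[
\tnorm{J\,G_\eta(KG_\eta)^{j-1}J'}\le(C\eps^2)^j .
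\]
\end{lemma}

\begin{proof}
We first show that a diagram next to a factor $\chi(p)$ can be factorized. Let $X$ be one of our diagrams with final sector $n$, so that $r\ge1$ by \eqref{eq:legs}. Moving $\chi(p)$ past the creation operators in \eqref{eq:diagram} turns it into $\chi(y)$, where
\[
y=p-k_1-\dots-k_r .
\]
Use $y$ in place of $k_1$ as a variable of $\kappa$. Let $\widetilde\chi$ be a smooth function that equals one for $|y|\le2$ and vanishes for $|y|\ge3$. Expand $\widetilde\chi(y)\kappa$ in a Fourier series on $[-\pi,\pi]^3$. This gives
\[
\chi(y)\kappa=\chi(y)\sum_{x\in\Z^3}e^{ix\cdot y}\kappa^x,
\]
where $\kappa^x$ does not depend on $k_1$. Moving the functions of $y$ back to the left and integrating over $k_1$, we obtain, for one of the components $u_i$,
\begin{equation}\label{eq:factor}
\chi(p)X=\sum_{x\in\Z^3}\chi(p)e^{ix\cdot p}\,a^*(u_i)\,X^x .
\end{equation}
Here $X^x$ is a diagram with kernel $\kappa^x$, final sector $\nu$ and $r-1$ creation operators. By \eqref{eq:Xnorm},
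\[
\cN(X^x)=\frac{\cN(X)}{\pi\eps}.
\]

Under the flow, $y$ moves like the electron momentum in $\F_n$. The derivative of $\kappa$ along the flow of the other variables, at fixed $y$, is therefore
\[
\delta\kappa-M(y-\xi_n)\cdot\nabla_y\kappa .
\]
We have $\nabla_y=-\nabla_{k_1}$, $|y|\le3$ and $|M\xi_n|\le\beta$. Integrating by parts eight times in the Fourier coefficients, and using \eqref{eq:kernelbounds} and \eqref{eq:Xtnorm}, we get
\[
\tnorm{X^x}\le C\ell^C\eps^{-1}\jb x^{-8}\,\cN(X)z_X .
\]
If the initial sector of $X$ is $n$, the same argument with $y'=p-l_1-\dots-l_{r'}$ extracts a factor $a(u_i)e^{-ix'\cdot p}\chi(p)$ from the right of $X\chi(p)$. If both sectors are $n$, we can do both at once by a Fourier series in $(y,y')$. The resulting diagram satisfies
\[
\tnorm{X^{x,x'}}\le C\ell^C\eps^{-2}\jb x^{-8}\jb{x'}^{-8}\,\cN(X)z_X .
\]

Now expand $J$, $J'$ and each $K$ into diagrams, and split each $G_\eta$ as in \eqref{eq:G}. This gives $2^j$ choices for the propagators. Whenever the first term of \eqref{eq:G} is chosen, factorize the two neighboring diagrams on the sides facing it. That propagator is then replaced by
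\[
a(u_i)\,\frac{\chi(p)^2\theta(p)\,e^{i(x-x')\cdot p}}{p^2-\mu-i\eta}\,a^*(u_{i'})\qquad\text{on }\F_\nu .
\]
By Lemma~\ref{lem:Gamma}, this operator has $\tnorm\cdot$-norm at most $C\eps^2\jb x^4\jb{x'}^4$. The factor $\eps^2$ cancels the two factors $\eps^{-1}$ from its neighbors, and the sums over $x$ and $x'$ converge. Each propagator thus costs a constant, as does $G^{\mathrm{reg}}$.

Each diagram costs $C\ell^C\cN(X)z_X$. By \eqref{eq:weights}, these numbers sum to at most $C\eps$ for $B$ and $B^*$, and to at most $C\eps^2$ for $K$. The claim follows because $\tnorm\cdot$ is submultiplicative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Let $0\ne\varphi\oplus\psi\in\ker\cO$, with $\varphi\in\F_{\le\nu}$ and $\psi\in\F_n$. The second row of the equation is $\tau\psi=-B\varphi-K\psi$. Applying $G_\eta$ gives
\[
\psi=-G_\eta B\varphi-r_\eta-G_\eta K\psi,\qquad r_\eta=(G_\eta\tau-1)\psi,
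\]
and $\norm{r_\eta}\to0$ as $\eta\to0$ by \eqref{eq:Gtau}. We apply $J\in\{B^*,K\}$ and iterate. For small $\eps$ the remainders tend to zero by Lemma~\ref{lem:chain}, and so
\begin{equation}\label{eq:series}
J\psi=-\sum_{j\ge0}J(-G_\eta K)^jG_\eta B\varphi-\sum_{j\ge0}J(-G_\eta K)^jr_\eta .
\end{equation}
By the same lemma, the last sum has norm at most $C\norm{r_\eta}$.

If $\varphi=0$, then \eqref{eq:series} with $J=K$ and $\eta\to0$ gives $K\psi=0$. Then $\tau\psi=0$, and $\psi=0$ because $\tau\ne0$ almost everywhere. Hence $\varphi\ne0$, and we may normalize it. Set
\[
S^{(\eta)}=R'-\sum_{j\ge0}B^*(-G_\eta K)^jG_\eta B .
\]
Then $\tnorm{S^{(\eta)}}\le C\eps^2$ and $(S^{(\eta)})^*=S^{(-\eta)}$. The first row of the equation, combined with \eqref{eq:series} for $J=B^*$, shows that
\[
(t+V+S^{(\eta)})\varphi\longrightarrow0\qquad\text{as $\eta\to0$ from either side.}
\]
Let $S$ be a weak limit of $S^{(\eta)}$ along a sequence $\eta\downarrow0$. Then $S^{(-\eta)}$ converges weakly to $S^*$ along this sequence, which gives the two equations for $\varphi$. The bound on $\tnorm S$ follows by lower semicontinuity.
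\end{proof}

\appendix
\section{The Gross transformation}\label{app:gross}

The transformation goes back to \cite{Gross}; see \cite{GW} for a detailed treatment. We apply it to all phonon modes, including the soft ones, and verify \eqref{eq:gross} here.

Let $f=wv_g\in L^2(\R^3)$, so that $u=kf$. The Weyl operator $U=e^{a(f)-a^*(f)}$ satisfies $U^*a_kU=a_k-f(k)$. First restrict $v_g$, and with it $f$ and $u$, to a ball $|k|\le k_{\max}$. Since $f$ is even,
\[
U^*pU=p+\Phi(u),\qquad U^*\bigl(N+\Phi(v_g)\bigr)U=N+\Phi(v_g-f)+\norm f^2-2\langle v_g,f\rangle .
\]
The relation $pa_k^*=a_k^*(p-k)$ gives
\[
\bigl(p+\Phi(u)\bigr)^2=p^2+W-\Phi(k^2f).
\]
As $v_g=(1+k^2)f$, the linear field terms cancel, and the transformed Hamiltonian is
\[
p^2+N+W+\norm f^2-2\langle v_g,f\rangle .
\]

Now let $k_{\max}\to\infty$. The original Hamiltonians converge to $H_g(\xi)$ in the norm resolvent sense \cite[Proposition~A.2]{LMM}, and the Weyl operators converge strongly. Since $u\in L^2$, the forms $W$ converge relative to $p^2+N+1$, with relative bound $O(|g|)$. Finally, $\norm f^2\to\pi^2g^2$ and $\langle v_g,f\rangle\to2\pi^2g^2$. This proves \eqref{eq:gross}.

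\begin{thebibliography}{99}

\bibitem{AMZ}
N.~Angelescu, R.~A.~Minlos, and V.~A.~Zagrebnov,
\emph{Lower spectral branches of a particle coupled to a Bose field},
Rev. Math. Phys. \textbf{17} (2005), 1111--1142.

\bibitem{BFS}
V.~Bach, J.~Fr\"ohlich, and I.~M.~Sigal,
\emph{Renormalization group analysis of spectral problems in quantum field theory},
Adv. Math. \textbf{137} (1998), 205--298.

\bibitem{BFSS}
V.~Bach, J.~Fr\"ohlich, I.~M.~Sigal, and A.~Soffer,
\emph{Positive commutators and the spectrum of Pauli--Fierz Hamiltonian of atoms and molecules},
Comm. Math. Phys. \textbf{207} (1999), 557--587.

\bibitem{Dahl}
J.~Dahlb\ae k,
\emph{Spectral analysis of large particle systems},
PhD thesis, Aarhus University, 2017.

\bibitem{DS}
M.~Duerinckx and C.~Shirley,
\emph{Cherenkov radiation with massive bosons and quantum friction},
arXiv:2204.00557.

\bibitem{GW}
M.~Griesemer and A.~W\"unsch,
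\emph{Self-adjointness and domain of the Fr\"ohlich Hamiltonian},
J. Math. Phys. \textbf{57} (2016), 021902.

\bibitem{Gross}
E.~P.~Gross,
\emph{Particle-like solutions in field theory},
Ann. Phys. \textbf{19} (1962), 219--233.

\bibitem{LMM}
J.~Lampart, D.~Mitrouskas, and K.~My\'sliwy,
\emph{On the global minimum of the energy--momentum relation for the polaron},
Math. Phys. Anal. Geom. \textbf{26} (2023), Article~17.

\bibitem{LY}
E.~H.~Lieb and K.~Yamazaki,
\emph{Ground-state energy and effective mass of the polaron},
Phys. Rev. \textbf{111} (1958), 728--733.

\bibitem{Mit}
D.~Mitrouskas,
\emph{Absence of excited bound states for all fibers of the Fr\"ohlich polaron at weak coupling},
arXiv:2611.09586.

\bibitem{MS}
D.~Mitrouskas and R.~Seiringer,
\emph{Ubiquity of bound states for the strongly coupled polaron},
Pure Appl. Anal. \textbf{5} (2023), 973--1008.

\bibitem{MR}
J.~S.~M\o ller and M.~G.~Rasmussen,
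\emph{The translation invariant massive Nelson model: II. The continuous spectrum below the two-boson threshold},
Ann. Henri Poincar\'e \textbf{14} (2013), 793--852.

\bibitem{Pol}
S.~Polzer,
\emph{Renewal approach for the energy--momentum relation of the Fr\"ohlich polaron},
Lett. Math. Phys. \textbf{113} (2023), Article~90.

\bibitem{Sch}
T.~Schmidt,
\emph{The Fr\"ohlich polaron at large total momentum in $d=3$},
arXiv:2610.16081.

\bibitem{Sei}
R.~Seiringer,
\emph{Absence of excited eigenvalues for Fr\"ohlich type polaron models at weak coupling},
J. Spectr. Theory \textbf{13} (2023), 1045--1055.

\bibitem{Whi}
H.~Whitney,
\emph{Differentiable even functions},
Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}
\end{document}
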